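\documentclass[reqno]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}{-3ex
plus -1ex minus -0.2ex}{-2mm plus -0pt minus
-2pt}{\normalfont\bfseries}}
\makeatother
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\HH}{H\!H}
\newcommand{\eu}{\mathsf{eu}}
\newcommand{\euL}{\mathsf{eu}_{\mathrm{Lie}}}
\newcommand{\br}{_\natural}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\epsilon}
\newcommand{\iso}{\;\stackrel{\sim}{\longrightarrow}\;}
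\newcommand{\vi}{$\mathsf{(i)}\;$}
\newcommand{\vii}{$\mathsf{(ii)}\;$}
\newcommand{\viii}{$\mathsf{(iii)}\;$}

\begin{document}

\centerline{\Large\textbf{Hochschild cohomology of preprojective algebras}}
\smallskip
\centerline{\Large\textbf{via positivity}}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short elementary proof of the theorem of Crawley-Boevey, Etingof
and Ginzburg that expresses the Hochschild cohomology of a preprojective
algebra $\Pi$, for a quiver which is neither Dynkin nor extended Dynkin,
through the necklace Lie algebra $\Pi/[\Pi,\Pi]$. The two hard ingredients
of earlier proofs are the exactness of the Koszul complex and the triviality
of the center of $\Pi$. We obtain both from one inequality in a finite
dimensional Euclidean space. The proof treats all quivers alike and uses no
representation theory or algebraic geometry.
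\end{abstract}

\bigskip
\centerline{\sf Table of Contents}
\smallskip

\hspace{20mm}{\footnotesize\parbox[t]{90mm}{
1.\quad{\tt Introduction}\newline
2.\quad{\tt The necklace Lie algebra}\newline
3.\quad{\tt Proof of the main theorem}\newline
4.\quad{\tt Angles between subspaces}}}

\section{Introduction}

\subsection{}
The subject of this note is the Hochschild cohomology of the preprojective
algebra $\Pi$ of a connected quiver $Q$, over a field of characteristic zero.
For $Q$ neither Dynkin nor extended Dynkin, it was found by Crawley-Boevey,
Etingof and Ginzburg \cite[Theorem 8.4.1]{CBEG}. The center of $\Pi$ consists
of scalars. The group $\HH^1$ is spanned by the Hamiltonian derivations and
the Euler derivation, $\HH^2$ is $\Pi/[\Pi,\Pi]$, and the higher groups
vanish. We reprove this result in full, together with the formulas for the
cup product and the Gerstenhaber bracket, see Theorem~\ref{main}.

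\subsection{}
The original proof has three substantial inputs. The first is the Koszul
property of $\Pi$, from \cite{MV}, \cite{MOV}. The second is the triviality
of the center, which is deduced from Crawley-Boevey's theorems \cite{CB1} on
simple representations and on the zero fiber of the moment map. The third is
the theory of noncommutative Hamiltonian reduction, which is used to show
that Hamiltonian derivations are not inner.

Other routes have been found since. Etingof and Ginzburg \cite{EG} recover
the center and the size of $\HH^1$ from matrix integrals and cyclic homology,
using the fact that many representation schemes of $\Pi$ are complete
intersections. Etingof and Eu \cite{EE} prove the Koszul property over any
field. They reduce it to an extended Dynkin subquiver, where the McKay
correspondence is available. Hubery \cite{Hu} derives it from the module
theory of hereditary algebras. Schedler \cite{Sc} uses an extended Dynkin
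subquiver and the Diamond Lemma to analyze $\Pi$ and $\Pi/[\Pi,\Pi]$ over the
integers; see \cite[\S6.1]{EL} for an account of the Hochschild cohomology in
arbitrary characteristic.

We use none of these results. The only fact about $Q$ that we quote is that
the adjacency matrix of its double has a positive eigenvector with eigenvalue
$\lambda>2$. Let $E$ be the span of the edges of the double, and arrange the
factors of $E^{\ot n}$ around a circle. Putting the preprojective relations
in two consecutive places gives $n$ subspaces of $E^{\ot n}$. For a suitable
inner product, neighboring subspaces meet at an angle with cosine $1/\lambda$,
and the projections onto any other two commute. Each subspace has two
neighbors, and $2/\lambda<1$. It follows in a few lines that the only linear
relations among the subspaces are the obvious ones, see Lemma~\ref{key}.
Both a failure of exactness of the Koszul complex and a nonscalar central
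element would give a relation which is not obvious. The rest is a dimension
count and some direct calculation.

\subsection{}
Several of our tools are borrowed. The necklace bracket is due to Kontsevich
\cite{Ko}, Bocklandt and Le Bruyn \cite{BLB}, and Ginzburg \cite{Gi}. Its
descent to $\Pi$ and the dimension count in Sect.~\ref{count} come from
\cite{CBEG}. We include proofs of these, to keep the note self-contained.
The $n-1$ subspaces that do not wrap around the circle are standard in the
theory of quadratic algebras \cite{PP}.

The closest precedent for our use of the eigenvector is the work of Malkin,
Ostrik and Vybornov \cite{MOV}, where it serves to obtain $\Pi$ from the
quantum plane by a tensor functor. The value $1/\lambda$ of the cosine is the
Temperley--Lieb relation in the path model, cf.\ \cite{GHJ}. Deducing a
vanishing theorem from bounds on angles is Garland's method \cite{Ga}, as
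developed in \cite{DJ}, \cite{Ka}, \cite{GRO}, and similar estimates give
spectral gaps for spin chains \cite{FNW}. What appears to be new is the
application of this method to $\Pi$, and the observation that closing the
circle makes it detect the center.

The general theory of Hamiltonian reduction and the computation of Poisson
centers in \cite{CBEG} are not considered here.

\section{The necklace Lie algebra}

\subsection{Notation.}\label{notation}
Let $\kk$ be a field of characteristic zero. Unmarked tensor products are
over $\kk$. Let $Q$ be a finite connected quiver with vertex set $I$, with
loops and multiple edges allowed. Its double $\overline Q$ has the involution
$a\mapsto a^*$ reversing edges. Put $\ep(a)=1$ and $\ep(a^*)=-1$ for $a\in Q$.
The symbol $\sum_a$ always denotes a sum over all edges of $\overline Q$.

Let $R=\bigoplus_{i\in I}\kk e_i$, let $E$ be the span of the edges of
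$\overline Q$, and let $\PP=T_RE$ be the path algebra. An edge $a$ goes from
$s(a)$ to $t(a)$. Paths are composed from left to right, so that
$a=e_{s(a)}\,a\,e_{t(a)}$. We set
$$
\w=\sum\nolimits_a\ep(a)\,aa^*,\qquad J=\PP\w\PP,\qquad \Pi=\PP/J.
$$
For an $R$-bimodule $M$, put $M^R=\bigoplus_i e_iMe_i$. For $A=\PP$ or $\Pi$,
put $A\br=A/[A,A]$. We write $\Der_RA$ for the derivations of $A$ that kill
$R$, and $\Inn_RA$ for those of the form $[u,-]$ with $u\in A^R$. Finally,
let $L=\Pi\br$. All these spaces inherit a grading from the length of paths,
which is indicated by a subscript. Note that $L_0=R$.

{\em We assume throughout that $Q$ is neither Dynkin nor extended Dynkin.}
The quiver with one vertex and one loop counts as extended Dynkin. If $C$ is
the adjacency matrix of $\overline Q$, the assumption says that $2-C$ is not
positive semidefinite, see e.g.\ \cite[\S4]{CB2}. By the Perron--Frobenius
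theorem, the largest eigenvalue $\lambda$ of $C$ has a positive eigenvector.
Thus there are real numbers $v_i>0$ such that
\begin{equation}\label{PF}
\sum_{a:\,s(a)=i}v_{t(a)}=\lambda v_i\quad\text{for all } i\in I,
\qquad\text{and}\qquad\lambda>2.
\end{equation}

The inequality $\lambda>2$ is needed only for the next statement, whose proof
is given in Section~\ref{angles}.

\begin{prop}\label{center}
Let $z\in\Pi_m$, where $m\geq1$.

\vi If $za=0$ for every edge $a$, then $z=0$.

\vii If $z$ is central, then $z=0$.
\end{prop}

\subsection{Hamiltonian derivations.}
Closed paths up to rotation form a basis of $\PP\br$. For a closed path
$p=a_1\cdots a_n$ and an edge $a$, put
$$
\partial_ap=\sum_{j:\,a_j=a}a_{j+1}\cdots a_n\,a_1\cdots a_{j-1}
\ \in\ e_{t(a)}\PP e_{s(a)},
$$
and extend this linearly to $\PP\br$. For $p,q\in\PP\br$, define
$\theta_p\in\Der_R\PP$ and the {\em necklace bracket} $\{p,q\}\in\PP\br$ by
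$$
\theta_p(a)=\ep(a)\,\partial_{a^*}p,\qquad \{p,q\}=\theta_p(q).
$$
These are the conventions of \cite[\S8.3]{CBEG}. If $p$ has degree $n$, then
$\theta_p$ has degree $n-2$, and $\theta_p=0$ for $n=0$. The following known
facts will be checked in Sect.~\ref{pf_neck}.

\begin{lem}\label{neck}
\vi The necklace bracket is a Lie bracket, and we have $\theta_p(\w)=0$ and
$[\theta_p,\theta_q]=\theta_{\{p,q\}}$.

\vii Let $\bar\theta_p$ be the derivation of $\Pi$ induced by $\theta_p$.
If $p$ lies in the image of $J$, then $\bar\theta_p\in\Inn_R\Pi$.
\end{lem}

Each $\theta_p$ preserves $J$, so the image of $J$ in $\PP\br$ is a Lie
ideal. Hence $L$ is a Lie algebra, $R$ is central in it, and
$p\mapsto\bar\theta_p$ is a Lie algebra map $L/R\to\Der_R\Pi/\Inn_R\Pi$.

\subsection{Hochschild cohomology.}
Let $\eu$ be the Euler derivation of $\PP$ or $\Pi$, given by $\eu(a)=a$ for
all edges $a$. Let $\euL$ be the derivation of the Lie algebra $L$ which
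multiplies $L_n$ by $n-2$. We grade $\kk\cdot\euL\ltimes(L/R)$ by placing
$\euL$ in degree $0$ and $L_n$ in degree $n-2$. Since
$[\eu,\theta_p]=(n-2)\theta_p$ for $p$ of degree $n$, we get a map of graded
Lie algebras
$$
\Phi:\ \kk\cdot\euL\ltimes(L/R)\longrightarrow\Der_R\Pi/\Inn_R\Pi,
\qquad \euL\mapsto\eu,\quad p\mapsto\bar\theta_p .
$$

As $R$ is separable, the Hochschild cohomology of $\Pi$ may equally be taken
over $\kk$ or over $R$. Parts (i) and (ii) of the next result are
\cite[Theorem 8.4.1]{CBEG}, and part (iii) contains the formulas stated after
that theorem. The proof occupies Section~\ref{pf_main}.

\begin{thm}\label{main}
\vi The map $\Phi$ is an isomorphism of graded Lie algebras onto
$\Der_R\Pi/\Inn_R\Pi=\HH^1(\Pi)$.

\vii We have $\HH^i(\Pi)=0$ for $i>2$, and
$$
\HH^0(\Pi)=\kk,\qquad \HH^1(\Pi)\cong\kk\cdot\euL\ltimes(L/R),\qquad
\HH^2(\Pi)\cong L.
$$

\viii The last isomorphism can be chosen so that, for homogeneous
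$p,q\in L/R$ and $u\in L\cong\HH^2(\Pi)$, the cup product and the
Gerstenhaber bracket satisfy
\begin{gather*}
\eu\cup\eu=0,\qquad \eu\cup\bar\theta_p=(\deg p)\,p,\qquad
\bar\theta_p\cup\bar\theta_q=\{p,q\},\\
[\eu,u]=(\deg u-2)\,u,\qquad[\bar\theta_p,u]=\{p,u\}.
\end{gather*}
Here $\deg$ is the length of paths.
\end{thm}

\subsection{Proof of Lemma \ref{neck}.}\label{pf_neck}
Let $\sigma$ be the operator on $\PP^R$ that moves the last edge of a closed
path to the front. For $\xi,\eta\in\Der_R\PP$, put
$$
x_\xi=\sum\nolimits_a\ep(a)\,\xi(a)\,a^*\in\PP^R,\qquad
\omega(\xi,\eta)=\sum\nolimits_a\ep(a)\,\xi(a^*)\,\eta(a)\in\PP\br.
$$
The derivation $\xi$ is determined by $x_\xi$. The substitution
$a\leftrightarrow a^*$ shows that $\omega$ is skew-symmetric and that
$\xi(\w)=x_\xi-\sigma x_\xi$. For a closed path $p$ of length $n$, the
definition of $\theta_p$ gives
\begin{equation}\label{ident}
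x_{\theta_p}=\sum\nolimits_a(\partial_ap)\,a=\sum_{j=1}^{n}\sigma^jp,
\qquad
\omega(\xi,\theta_p)=\sum\nolimits_a\xi(a)\,\partial_ap=\xi(p).
\end{equation}
Hence $\theta_p(\w)=0$, and $\{p,q\}=\omega(\theta_p,\theta_q)$ is
skew-symmetric.

Let $\xi=\theta_p$ and $\eta=\theta_q$, where $p,q$ have degrees $n,m$. We
claim that $[\xi,\eta]=\theta_{\{p,q\}}$. Both sides vanish if $n+m\leq2$, so
assume that $n+m>2$. In $\PP\br$, the Leibniz rule gives
$$
\sum\nolimits_a\ep(a)\,\xi(\eta(a))\,a^*=\xi(x_\eta)-\omega(\xi,\eta)
=(m-1)\{p,q\}.
$$
Subtract the same identity with $p$ and $q$ exchanged. We find that
$x_{[\xi,\eta]}$ has class $(n+m-2)\{p,q\}$ in $\PP\br$, as does
$x_{\theta_{\{p,q\}}}$. Both elements are $\sigma$-invariant, since both
derivations kill $\w$. In characteristic zero, a $\sigma$-invariant element of
$\PP^R$ is determined by its class in $\PP\br=\PP^R/(1-\sigma)\PP^R$. This
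proves the claim. Applying the claim to a third element of $\PP\br$ gives the
Jacobi identity, so (i) holds.

The image of $J$ in $\PP\br$ is spanned by the elements $p=u\w$, with $u$ a
closed path. The terms of $\partial_ap$ in which an edge of $u$ is removed add
up to an element of $J$. The remaining terms add up to $\ep(a)(a^*u-ua^*)$.
Therefore $\bar\theta_p(a)=[u,a]$, which proves (ii).\qed

\section{Proof of the main theorem}\label{pf_main}

\subsection{The Koszul complex.}
Consider the sequence of $R$-bimodules
\begin{equation}\label{onesided}
0\longrightarrow\Pi\stackrel{\kappa}{\longrightarrow}\Pi\ot_RE
\stackrel{\mu}{\longrightarrow}\Pi\longrightarrow R\longrightarrow0,
\end{equation}
where $\mu$ is multiplication and $\kappa(z)=\sum_a\ep(a)\,za\ot a^*$. It is
exact. Indeed, $\im\mu=\Pi_{>0}$. Since $\Pi\ot_RE=\PP_{>0}/JE$ and
$J=JE+\PP\w$, we have $\Ker\mu=J/JE=\im\kappa$. Finally, $\kappa(z)=0$ means
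that $za=0$ for all edges $a$. In positive degrees this forces $z=0$ by
Proposition~\ref{center}(i). In degree zero it forces $z=0$ because an edge
starts at every vertex.

Next, consider the complex of $\Pi$-bimodules
\begin{equation}\label{kos}
0\longrightarrow\Pi\ot_R\Pi\stackrel{d_2}{\longrightarrow}\Pi\ot_RE\ot_R\Pi
\stackrel{d_1}{\longrightarrow}\Pi\ot_R\Pi
\stackrel{d_0}{\longrightarrow}\Pi\longrightarrow0,
\end{equation}
where $d_0$ is multiplication, $d_1(x\ot a\ot y)=xa\ot y-x\ot ay$, and
$$
d_2(x\ot y)=\sum\nolimits_a\ep(a)\,(xa\ot a^*\ot y+x\ot a\ot a^*y).
$$
Filter each term by the subspaces in which the rightmost factor $\Pi$ has
degree at least $r$, for $r\geq0$. The associated graded complex is obtained
from \eqref{onesided} by the exact functor $-\ot_R\Pi$. The filtration is
finite in each degree, so \eqref{kos} is exact. It is thus a projective
bimodule resolution of $\Pi$.

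\subsection{Counting dimensions.}\label{count}
It follows that $\HH^\bullet(\Pi)$ is the cohomology of
\begin{equation}\label{cochain}
0\longrightarrow\Pi^R\stackrel{\delta^0}{\longrightarrow}
\Hom_{R\text{-bimod}}(E,\Pi)\stackrel{\delta^1}{\longrightarrow}\Pi^R
\longrightarrow0,
\end{equation}
where $(\delta^0u)(a)=[a,u]$ and $\delta^1f=\sum_a\ep(a)[f(a),a^*]$. In
particular, $\HH^i(\Pi)=0$ for $i>2$. The element $\delta^1f$ is the value at
$\w$ of the derivation $\PP\to\Pi$ that kills $R$ and extends $f$. Hence
$\Ker\delta^1=\Der_R\Pi$ and $\HH^1(\Pi)=\Der_R\Pi/\Inn_R\Pi$.

The group $\HH^0(\Pi)$ is the center of $\Pi$. It is graded, so it lies in
$R$ by Proposition~\ref{center}(ii). For $r=\sum r_ie_i\in R$, we have
\begin{equation}\label{adr}
[r,a]=(r_{s(a)}-r_{t(a)})\,a.
\end{equation}
As $Q$ is connected, $\HH^0(\Pi)=\kk$.

The space $[\Pi,\Pi]$ is spanned by commutators of paths with the generators
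$e_i$ and $a^*$. Dividing by the former leaves $\Pi^R$. The component of
$[x,a^*]$ in $\Pi^R$ equals $[x,a^*]$ if the path $x$ goes from $s(a)$ to
$t(a)$, and is zero otherwise. These components span $\im\delta^1$, so
$\HH^2(\Pi)\cong L$.

The part of \eqref{cochain} of degree $n-2$ has the terms
$$
\Pi_{n-2}^R,\qquad
\bigoplus\nolimits_a e_{s(a)}\Pi_{n-1}e_{t(a)}\cong(\Pi_{n-1}\ot_RE)^R,
\qquad\Pi_n^R.
$$
For $n\leq0$ the middle term is zero. For $n\geq1$, the alternating sum of the
three dimensions is zero, by the exactness of \eqref{onesided}. Therefore
$$
\dim\HH^1(\Pi)_{n-2}=\dim L_n+\dim\HH^0(\Pi)_{n-2}=\dim L_n+\delta_{n,2},
\qquad n\geq1.
$$
Thus the source and the target of $\Phi$ have the same finite dimension in
every degree.

\subsection{Injectivity of $\Phi$.}
Define a linear map
$$
B:\ \Der_R\Pi\longrightarrow L,\qquad
B(\xi)=\sum\nolimits_a\ep(a)\,\xi(a)\,a^*.
$$
This is the symplectic pairing with the Euler derivation, cf.\
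\cite[\S5.4]{CBEG}. In $L$ we have $B(\eu)=\w=0$, and $B([u,-])=2u\w=0$ for
$u\in\Pi^R$. By \eqref{ident}, $B(\bar\theta_p)=np$ for $p$ of degree $n$.

Suppose that $c\cdot\eu+\bar\theta_p$ is inner, where $c\in\kk$ and
$p\in L_{>0}$. Applying $B$, we get $p=0$. So $c\cdot\eu$ is inner. It has
degree zero, hence it equals $[r,-]$ for some $r\in R$. Formula \eqref{adr},
for an edge $a$ and for $a^*$, gives $c=-c$. Thus $\Phi$ is injective, and
Sect.~\ref{count} shows that it is bijective. Parts (i) and (ii) of
Theorem~\ref{main} are proved.

\subsection{Cup product and bracket.}
We use normalized Hochschild cochains relative to $R$. The resolution
\eqref{kos} maps to the bar resolution by the obvious maps in degrees $0$ and
$1$, and by $x\ot y\mapsto\sum_a\ep(a)\,x\ot a\ot a^*\ot y$ in degree $2$,
cf.\ \cite[\S10.2]{CBEG}. So the isomorphism of Sect.~\ref{count} sends a
2-cocycle $\beta$ to $\sum_a\ep(a)\beta(a,a^*)$. We choose its negative,
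$$
\tau:\ \HH^2(\Pi)\iso L,\qquad
\tau(\beta)=\sum\nolimits_a\ep(a)\,\beta(a^*,a).
$$
Since $(\xi\cup\eta)(x,y)=\xi(x)\eta(y)$, the element $\tau(\xi\cup\eta)$ is
given by the same formula as $\omega(\xi,\eta)$. The three cup products in
(iii) now follow from \eqref{ident} and the skew-symmetry of $\omega$.

The bracket of a derivation $\xi$ with a 2-cocycle $\beta$ is
$$
[\xi,\beta](x,y)=\xi(\beta(x,y))-\beta(\xi x,y)-\beta(x,\xi y).
$$
Write $\bar x$ for the image in $\Pi$ of $x\in\PP$. Call a linear map
$f:\PP\to\Pi$ a {\em primitive} of $\beta$ if
$$
f(xy)=f(x)\,\bar y+\bar x\,f(y)+\beta(\bar x,\bar y)
\qquad\text{for all } x,y\in\PP.
$$
A primitive exists. Indeed, the product
$(x,x')(y,y')=(xy,\;x'y+xy'+\beta(x,y))$ makes $\Pi\oplus\Pi$ an associative
$R$-algebra. The assignment $a\mapsto(a,0)$ extends to an $R$-algebra map
from $\PP=T_RE$, and its second component is a primitive. For any primitive,
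we have in $L$
$$
f(\w)=\sum\nolimits_a\ep(a)\bigl([f(a),a^*]+\beta(a,a^*)\bigr)=-\tau(\beta).
$$

Let $\xi\in\Der_R\PP$ satisfy $\xi(\w)=c\,\w$ with $c\in\kk$, and let
$\bar\xi$ be the induced derivation of $\Pi$. By the Leibniz rule,
$\bar\xi\circ f-f\circ\xi$ is a primitive of $[\bar\xi,\beta]$. Evaluating it
at $\w$, we obtain
$$
\tau([\bar\xi,\beta])=\bar\xi(\tau(\beta))-c\,\tau(\beta).
$$
The cases $\xi=\eu$, $c=2$ and $\xi=\theta_p$, $c=0$ are the two brackets in
(iii).\qed

\section{Angles between subspaces}\label{angles}

It remains to prove Proposition~\ref{center}. This section uses only the
notation of Sect.~\ref{notation} and formula \eqref{PF}.

\subsection{Relations on a circle.}
The tensors
$$
\w_i=\sum_{a:\,s(a)=i}\ep(a)\,a\ot a^*,\qquad i\in I,
$$
form a basis of a subspace $U\subset E\ot E$. Fix $n\geq3$, and number the
factors of $E^{\ot n}$ by $1,\ldots,n$, read modulo $n$. Let
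$W_j\subset E^{\ot n}$ be the cyclic shift of $U\ot E^{\ot(n-2)}$ that has $U$
in the places $j,j+1$. Thus $W_n$ has $U$ in the places $n,1$, in this order.
Two indices $j,l$ are called {\em distant} if $l\notin\{j-1,j,j+1\}$.

A {\em relation} is a tuple $(x_1,\ldots,x_n)$ with $x_j\in W_j$ and
$\sum_jx_j=0$. Given distant $j,l$ and $y\in W_j\cap W_l$, there is a relation
with $x_j=y$, $x_l=-y$ and all other entries zero. We call such relations
{\em elementary}. The next lemma, which is proved in Sect.~\ref{pf_key}, is
the main step of this note.

\begin{lem}\label{key}
Every relation is a sum of elementary relations.
\end{lem}

\subsection{Proof of Proposition \ref{center}.}
Put $n=m+2$. Lift $z$ to $\tilde z\in\PP_m$. In case (ii), $z$ commutes with
$R$, and we take $\tilde z\in\PP_m^R$. We regard a path of length $r\geq1$ as
an element of $E^{\ot r}$. Then
$$
\tilde z\w=\sum\nolimits_i\tilde ze_i\ot\w_i\in W_{n-1},\qquad
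J_{n-1}E\subset W_1+\cdots+W_{n-2}.
$$
In case (i), $\tilde z\w=\sum_a\ep(a)(\tilde za)a^*$ lies in $J_{n-1}E$. In
case (ii), write
$$
\tilde z\w=\sum\nolimits_a\ep(a)\,[\tilde z,a]\,a^*
-\sum\nolimits_a\ep(a)\,a^*\tilde z\,a.
$$
The first sum lies in $J_{n-1}E$. The second equals
$\sum_i\sum_{s(a)=i}\ep(a)\,a^*\ot\tilde ze_i\ot a$, so it lies in $W_n$.

In both cases, then, $\tilde z\w$ is the entry $x_{n-1}$ of a relation. The
indices distant from $n-1$ are $1,\ldots,m-1$. By Lemma~\ref{key},
$\tilde z\w$ belongs to the sum of the spaces
$$
W_l\cap W_{n-1}=E^{\ot(l-1)}\ot U\ot E^{\ot(m-l-1)}\ot U,
\qquad 1\leq l\leq m-1.
$$
Each of these spaces is killed by the linear map
$$
W_{n-1}=E^{\ot m}\ot U\longrightarrow\Pi,\qquad
a_1\ot\cdots\ot a_m\ot\w_i\longmapsto a_1\cdots a_m\,e_i.
$$
This map sends $\tilde z\w$ to $z$. Hence $z=0$.\qed

\subsection{Proof of Lemma \ref{key}.}\label{pf_key}
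The lemma asserts the exactness of the complex
$$
\bigoplus_{\{j,l\}\ \text{distant}}W_j\cap W_l\longrightarrow
\bigoplus_jW_j\longrightarrow E^{\ot n}
$$
at its middle term. This complex is obtained by extension of scalars from the
one over $\mathbb Q$. So its exactness does not depend on $\kk$, and we may
take $\kk=\mathbb R$.

Give $E$ the inner product for which the edges are orthogonal and
$\|a\|^2=v_{s(a)}$. Give its tensor powers the product inner product, which is
invariant under cyclic shifts. The $\w_i$ are orthogonal, and
$\|\w_i\|^2=\lambda v_i^2$ by \eqref{PF}. We claim that
\begin{equation}\label{cos}
|\langle x,y\rangle|\leq\lambda^{-1}\,\|x\|\,\|y\|
\qquad\text{for } x\in W_j,\ y\in W_{j+1}.
\end{equation}

By cyclic symmetry, we may take $j=1$. The spaces $U\ot E$ and $E\ot U$ have
the orthogonal bases $\{\w_i\ot a\}$ and $\{b\ot\w_h\}$. The monomials
$c\ot c^*\ot a$ and $b\ot d\ot d^*$ coincide only when $a=b=c=d^*$. So
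$\w_i\ot a$ is orthogonal to $b\ot\w_h$ unless $a=b$ is an edge from $i$ to
$h$. In that case,
\begin{gather*}
\langle\w_i\ot a,\;a\ot\w_h\rangle=-\|a\ot a^*\ot a\|^2=-v_i^2v_h,\\
\|\w_i\ot a\|\cdot\|a\ot\w_h\|=\lambda\,v_i^2v_h.
\end{gather*}
Thus, once the two bases are normalized, the matrix of inner products between
them has at most one nonzero entry in each row and column, equal to
$-1/\lambda$. The same is true after tensoring both with an orthonormal basis
of $E^{\ot(n-3)}$. The Cauchy--Schwarz inequality gives \eqref{cos}.

Now let $(x_j)$ be a relation which is orthogonal, in the orthogonal direct
sum $\bigoplus_jW_j$, to all elementary relations. It suffices to show that it
is zero. Let $\pi_j$ be the orthogonal projection of $E^{\ot n}$ onto $W_j$.
For distant $j,l$, the projections $\pi_j$ and $\pi_l$ act on disjoint pairs
of factors. So they commute, and $\pi=\pi_j\pi_l$ is the orthogonal projection
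onto $W_j\cap W_l$. By assumption $x_j-x_l$ is orthogonal to $W_j\cap W_l$,
that is, $\pi x_j=\pi x_l$. Therefore
$$
\langle x_j,x_l\rangle=\langle\pi_jx_j,\pi_lx_l\rangle
=\langle x_j,\pi x_l\rangle=\|\pi x_j\|^2\geq0.
$$
Expand $\|\sum_jx_j\|^2$, drop these nonnegative terms, and apply \eqref{cos}
to the neighboring pairs:
$$
0=\Bigl\|\sum_jx_j\Bigr\|^2
\geq\sum_j\|x_j\|^2-\frac2\lambda\sum_j\|x_j\|\,\|x_{j+1}\|
\geq\Bigl(1-\frac2\lambda\Bigr)\sum_j\|x_j\|^2.
$$
Since $\lambda>2$, every $x_j$ is zero.\qed

\begin{rem}
The inequality $\lambda>2$ cannot be weakened. For the quiver with one vertex
and one loop $a$, we have $\lambda=2$ and $\Pi=\kk[a,a^*]$. The three cyclic
shifts of $a\ot(a\ot a^*-a^*\ot a)$ add up to zero. So Lemma~\ref{key} fails
for $n=3$, and this relation corresponds to the central element $a$.
\hfill$\lozenge$
\end{rem}

\end{document}
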